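\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{prop}{Proposition}
\newtheorem{assume}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{coroll}{Corollary}

\begin{document}

\title{\textbf{Motivated Reasoning and the Condorcet Jury Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether elections can deliver action on a threat that voters prefer not to believe in. Voters receive private signals, choose beliefs to raise anticipatory utility, and vote strategically. For every submodular cost of distorting beliefs, including no cost at all, and for every size of the threat, majority rule has an equilibrium that selects the right policy with probability exponentially close to one. The exponent is at least half that of a Bayesian electorate, and the factor one half is sharp. With the distortions studied in Denter's (2024) model of climate inaction, all responsive equilibria attain the full Bayesian exponent. These results rest on denial coming in degrees. When denial is costless and all-or-nothing, elections fail, and the size of the threat determines whether anything else works. Below a threshold, a secret jury is approximately efficient. Above it, every institution without transfers errs with a probability that does not vanish as society grows.
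\end{abstract}

\section{Introduction}

\begin{flushright}
\emph{``Nothing is easier than self-deceit. For what each man\\ wishes, that he also believes to be true.''}

\vspace{2mm}
Demosthenes, \emph{Third Olynthiac}
\end{flushright}

The Condorcet jury theorem says that a large electorate can decide well even if each voter knows little. An influential objection is that voters have no reason to believe what they know. Believing in a looming disaster is unpleasant, and a single ballot almost never matters. Each voter should therefore believe what she likes, and policy should reflect these illusions (Akerlof, 1989; Caplan, 2007). Denter (2024) develops this argument for climate change. In his model, a continuum of sincere voters ignores bad news if the damage from severe climate change exceeds a threshold, and candidates who know the truth then refuse to act on it.

This paper asks whether motivated reasoning does overturn the jury theorem and, when it does, whether another institution could do better. We keep Denter's states, policies and payoffs. We let the electorate be finite and vote strategically, as in the modern literature on the jury theorem. We allow general signals and any cost of distortion under which worse news makes gloomier beliefs relatively cheaper to hold.

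Our main result is that the jury theorem survives. However strong the desire for comfort and however large the damage, there is an equilibrium in which $n$ motivated voters are as accurate as $n/2$ Bayesian voters, up to a factor that is subexponential in $n$. The bound is explicit and does not depend on the cost of distortion. The factor one half cannot be improved. The objection is right about beliefs: when distortion is free, every voter in this equilibrium is almost certain that there is no threat. Yet when the threat is real, a majority votes to act.

The reason is that a voter who supports action need not believe that disaster is likely. She need only believe that it is likely enough \emph{given that the election is tied}. If ties are much more probable in the severe state, a tiny doubt suffices, and a tiny doubt costs little comfort. Thus the psychological price of a ballot is determined in equilibrium, just like its benefit. The price falls to the level of the benefit when the probability of a tie in the mild state is about the square of that in the severe state. At that point it is the voters with the worst news who pay it.

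Two further results delimit this finding. First, if the marginal voter is not tempted by complete certainty, then all responsive equilibria are efficient in the limit, at the Bayesian rate. This is the case for Denter's distortions. Without this condition an inaction equilibrium can coexist with the efficient one. Second, if voters can only accept bad news or suppress it entirely, there is no tiny doubt to buy, and elections fail. For this case we show that Denter's threshold is the boundary of what \emph{any} institution without transfers can achieve.

\paragraph{Related Literature:}
The paper contributes to the literature on information aggregation in elections. Austen-Smith and Banks (1996) stressed that voters should condition on being pivotal. Jury theorems for such voters are due to Feddersen and Pesendorfer (1997, 1998), McLennan (1998), Duggan and Martinelli (2001), and Barelli, Bhattacharya and Siga (2022), among others. We take from this work the idea that the ratio of pivot probabilities adjusts to balance the vote. Its voters are Bayesian, and departures from its assumptions often break aggregation. Examples are expressive payoffs (Morgan and V\'ardy, 2012; Midjord, Rodr\'iguez Barraquer and Valasek, 2021) and ambiguity aversion (Ellis, 2016). An expressive payoff does not shrink with the pivot probabilities, whereas the price of a ballot in our model does. Martinelli (2006) shows that elections can overcome rational ignorance if the first units of information are cheap enough. Our result needs no bound on the strength of the motive to distort.

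The paper also belongs to the literature on motivated beliefs. We use the models of belief choice of B\'enabou and Tirole (2002), Brunnermeier and Parker (2005), and Caplin and Leahy (2019). Collective denial and its political effects are studied by B\'enabou (2013), Levy (2014), Little, Schnakenberg and Turner (2022), Le Yaouanq (2023), and Denter (2024), which is the closest paper. Augias and Barreto (2020) study the persuasion of wishful thinkers. To our knowledge, there is no earlier jury theorem for strategic voters who choose their beliefs.

Finally, our results on institutions relate to committee design. Gershkov and Szentes (2009) motivate committee members by hiding their position in a sequence, and Kremer, Mansour and Perry (2014) use a similar concealment to induce exploration. In Ekmekci and Lauermann (2020), voters draw inferences from having been recruited. Our secret jury uses these ideas to control what jurors anticipate. Our impossibility proof uses the Cauchy--Schwarz bound on total influence in the manner of O'Donnell and Servedio (2007); see also Al-Najjar and Smorodinsky (2000).

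\bigskip
Section \ref{sec:model} sets up the model and Section \ref{sec:eq} contains the jury theorem. Section \ref{sec:disc} draws the implications for trust and rhetoric. Section \ref{sec:ext} treats heterogeneous voters and all-or-nothing denial, and Section \ref{sec:concl} concludes. The appendix contains the proofs.

\section{The Model}\label{sec:model}

The state is mild, $\omega=0$, or severe, $\omega=1$, and $\Pr(\omega=1)=q\in(0,1)$. Society either acts, $d=1$, or does not, $d=0$. As in Denter (2024), every voter's policy utility is
\[
u(d,0)=-d,\qquad u(d,1)=-\Delta-b(1-d).
\]
Here $b>0$ is the gain from acting in the severe state and $\Delta>0$ is the damage that no policy can avert. For $d\in[0,1]$ the same formulas give the utility of a lottery.

Two office-motivated candidates observe $\omega$ and commit to policies. If the platforms agree, each wins with probability $1/2$. We consider symmetric pure strategies for candidates and, following Denter, assume that voters infer nothing from an unexpected disagreement. After a disagreement, $n=2m+1\geq3$ voters choose between the two policies by majority rule. This election is our main object of study.

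Voters receive signals that are independent and identically distributed given $\omega$. We identify a signal with the Bayesian posterior $p$ that it induces on $\omega=1$, and we write $F_\omega$ for its law in state $\omega$.

\begin{assume}\label{as:signal}
The posterior $p$ lies in $(0,1)$, and $F_0\neq F_1$.
\end{assume}

Having seen $p$, a voter chooses a \emph{plan} $(\pi,a)$, consisting of a belief $\pi\in[0,1]$ about the state and a ballot $a\in\{0,1\}$. Let $\kappa_\omega(a)$ be the probability that policy 1 wins in state $\omega$ if she casts ballot $a$. She perceives these conditional probabilities correctly, so her anticipatory utility is
\[
A_a(\pi)=(1-\pi)\,u(\kappa_0(a),0)+\pi\,u(\kappa_1(a),1).
\]
She must act on what she believes: a plan is \emph{admissible} if $A_a(\pi)\geq A_{1-a}(\pi)$. Among admissible plans she maximizes
\begin{equation}\label{eq:W}
\lambda A_a(\pi)+(1-\lambda)A_a(p)-c(\pi,p),\qquad \lambda\in(0,1).
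\end{equation}
The second term is her true expected utility. It penalizes a wrong ballot only to the extent that the ballot changes the outcome. The last term is the cost of believing $\pi$ when the evidence warrants $p$.

\begin{assume}\label{as:cost}
The cost $c:[0,1]\times(0,1)\to[0,\infty]$ is lower semicontinuous in $\pi$, satisfies $c(p,p)=0$, and is submodular:
\[
c(\pi,p)+c(\pi',p')\leq c(\pi',p)+c(\pi,p')\quad\text{whenever }\pi<\pi'\text{ and }p<p'.
\]
\end{assume}

The assumption covers the following cases (see Appendix \ref{app:ex}).
\begin{itemize}
\item \emph{Bayesian voters:} $c(\pi,p)=\infty$ for $\pi\neq p$.
\item \emph{Free beliefs:} $c\equiv0$, as in Brunnermeier and Parker (2005).
\item \emph{Entropy costs:} $c$ is a positive multiple of the relative entropy of $\pi$ with respect to $p$, as in Caplin and Leahy (2019).
\item \emph{Distorted precision:} the voter may rescale the log-likelihood ratio of her signal but not reverse its sign, either freely or at the cognitive cost of Denter (2024).
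\end{itemize}
It also implies that denial comes in degrees:
\begin{equation}\label{eq:graded}
c(\pi',p)\leq c(\pi,p)\quad\text{whenever $\pi'$ lies between $\pi$ and $p$.}
\end{equation}

A strategy gives the probability of voting for policy 1 as a function of $p$. An \emph{equilibrium} is a strategy, common to all voters, under which each voter casts only ballots that are \emph{optimal} for her, that is, part of an optimal admissible plan. Let $x_\omega$ be the expected vote share of policy 1 in state $\omega$, and let $e_\omega$ be the probability that the wrong policy wins in that state. As with Bayesian voters, unanimous voting is always an equilibrium, because nobody is pivotal. We call an equilibrium \emph{responsive} if $x_0,x_1\in(0,1)$.

\section{Equilibrium}\label{sec:eq}

We first describe a single voter's choice, then the outcome of the election, and finally the platforms.

\subsection{Voter Behavior}

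Fix $x_0,x_1\in(0,1)$. In state $\omega$ a voter is pivotal with probability
\[
P_\omega=\kappa_\omega(1)-\kappa_\omega(0)=\binom{2m}{m}\big(x_\omega(1-x_\omega)\big)^m.
\]
At belief $\pi$, her gain from voting for action is
\[
g(\pi)=A_1(\pi)-A_0(\pi)=\pi bP_1-(1-\pi)P_0.
\]
This is strictly increasing and vanishes at
\[
\tau=\frac{P_0}{P_0+bP_1}.
\]
So $(\pi,1)$ is admissible if and only if $\pi\geq\tau$, and $(\pi,0)$ if and only if $\pi\leq\tau$. The slopes of $A_0$ and $A_1$ are at most $S=1+b+\Delta$ in absolute value. We measure the motive to distort by
\[
\Lambda=\frac{\lambda S}{1-\lambda}.
\]

\begin{lemma}\label{lem:voter}
Let $x_0,x_1\in(0,1)$. Every voter has an optimal plan, and the following hold.
\begin{enumerate}
\item[(a)] If ballot 1 is optimal at $p$, it is the only optimal ballot at every $p'>p$.
\item[(b)] Only ballot 1 is optimal if $g(p)>\Lambda\tau$. Only ballot 0 is optimal if $g(p)<-\Lambda(1-\tau)$.
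\item[(c)] For each $p$ and $a$, the set of $(x_0,x_1)$ at which $a$ is optimal is closed in $(0,1)^2$.
\item[(d)] All voters with $p\neq\tau$ who optimally choose $\pi=\tau$ cast the same ballot.
\end{enumerate}
\end{lemma}

By (a), ballots are ordered by the true evidence, however distorted beliefs are. Part (b) says that $\Lambda\tau$ bounds the psychological price of a vote for action. By (d), unless the signal has an atom at $\tau$, almost every voter's ballot is a function of her belief alone.\footnote{Even with such an atom, a voter with $p\neq\tau$ who chooses $\pi=\tau$ can make her ballot strictly optimal by moving her belief slightly toward $p$. By \eqref{eq:graded}, her loss is arbitrarily small.}

The price is at most $\Lambda P_0/(bP_1)$, while the benefit is of order $P_1$ when $P_0$ is much smaller than $P_1$. Comparing the two gives the key step.

\begin{lemma}\label{lem:square}
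For $\beta\in(0,1/2)$ let $C_\beta=(1+\Lambda)\max\{b,(1+b)/b^2\}/\beta$. If $P_1^2>C_\beta P_0$, only ballot 1 is optimal for $p\geq\beta$. If $P_0^2>C_\beta P_1$, only ballot 0 is optimal for $p\leq1-\beta$.
\end{lemma}

\subsection{Election Outcomes}

A \emph{cutoff strategy} votes for policy 1 above some posterior and for policy 0 below it, and may mix at the cutoff. By Lemma \ref{lem:voter}(a), every responsive equilibrium has this form. We index cutoff strategies by $x=x_1\in[0,1]$ and write $x_0=\varphi(x)$. The slope of $\varphi$ is the likelihood ratio $dF_0/dF_1$ at the cutoff. Hence $\varphi$ is continuous, strictly increasing and convex, with $\varphi(0)=0$, $\varphi(1)=1$, and $\varphi(x)<x$ on $(0,1)$.

Let $x^*\in(1/2,1)$ solve $x^*+\varphi(x^*)=1$. This \emph{balanced} strategy gives the right policy the same expected margin in both states. Define
\[
D(x)=-\tfrac12\ln\big(4x(1-x)\big),\qquad D^*=D(x^*)>0.
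\]
By the standard binomial tail estimate, a policy whose expected vote share converges to $x\in(1/2,1)$ loses with probability $e^{-nD(x)+o(n)}$. By the Neyman--Pearson lemma, every strategy has $x_0\geq\varphi(x_1)$, and so either $x_1\leq x^*$ or $x_0\geq1-x^*$. Thus every common strategy has $\max\{e_0,e_1\}\geq e^{-nD^*-o(n)}$. Bayesian voters attain this bound (see Proposition \ref{prop:trust}(a)), so $D^*$ is the Bayesian benchmark.

We can now state the main result.

\begin{prop}[Jury theorem for motivated voters]\label{prop:main}
There is a constant $K$, depending only on $b$ and the signal distributions, with the following property. For every $\Delta>0$, every $\lambda\in(0,1)$, every cost $c$ satisfying Assumption \ref{as:cost}, and every odd $n\geq3$ such that
\[
\varepsilon_n\equiv K\sqrt{1+\Lambda}\;n^{1/4}\,e^{-nD^*/2}<1,
\]
there is a responsive equilibrium with $e_0\leq\varepsilon_n$ and $e_1\leq\varepsilon_n$.
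\end{prop}

To see why, suppose that so few voters support action that the severe state produces a close election. The mild state then produces a landslide, so $P_0$ is far below $P_1^2$. By Lemma \ref{lem:square}, more voters want to support action. The reverse happens if the mild state produces a close election. In between lies an equilibrium, and there neither pivot probability can be much smaller than the square of the other. One of them is at most its value under the balanced strategy, so the other is at most about the square root of that value.

In terms of accuracy, motivated reasoning thus costs at most half of the electorate. The next result solves the case of free beliefs and shows that the bound is sharp. Let $x^\circ$ be the unique solution in $(1/2,x^*)$ of
\[
D(\varphi(x^\circ))=2D(x^\circ),
\]
and let $D^\circ=D(x^\circ)$.

\begin{prop}\label{prop:sharp}
Let $c\equiv0$, and fix $\lambda$ and $\Delta$. Along every sequence of equilibria with $n\to\infty$ and $e_0,e_1\to0$,
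\[
e_1=e^{-nD^\circ+o(n)},\qquad e_0=e^{-2nD^\circ+o(n)},
\]
and all voters hold beliefs $\pi\leq e^{-nD^\circ+o(n)}$. The infimum of $D^\circ/D^*$ over signal distributions is $1/2$.
\end{prop}

Here a survey would find that nobody takes the threat seriously, in either state. The election nevertheless gets both states right. What remains of denial is that wrongful inaction is much more likely than wrongful action.

\subsection{Equilibrium Policy Platforms}

If $e_0,e_1<1/2$, a candidate who proposes $\omega$ against an opponent who does not wins with probability above $1/2$. Since equal platforms give $1/2$, proposing $\omega$ is strictly better whatever the opponent does. Proposition \ref{prop:main} therefore yields exact efficiency in a finite electorate.

\begin{coroll}\label{cor:platforms}
If $\varepsilon_n<1/2$, the full game has an equilibrium in which both candidates propose $\omega$, and the right policy is implemented with probability one.
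\end{coroll}

With a continuum of sincere voters, Denter (2024, Proposition 3) finds that inaction is the only outcome when $\Delta\geq1$. Corollary \ref{cor:platforms} holds for every $\Delta$ once $n$ is large. His baseline corresponds to $\lambda=1$, which Proposition \ref{prop:main} excludes. Appendix \ref{app:baseline} shows directly that strategic voting aggregates information in that case too.

\section{Discussion and Implications}\label{sec:disc}

\subsection{Trust and Equilibrium Selection}

Does a good outcome require voters to coordinate on expecting one? The answer depends on whether they can talk themselves into certainty. Say that a voter with posterior $p$ \emph{resists certainty} if there are $\pi'\in(0,p]$ and $\pi''\in[p,1)$ with
\[
c(0,p)>c(\pi',p)+\lambda S\pi',\qquad c(1,p)>c(\pi'',p)+\lambda S(1-\pi'').
\]
Let $p^*\in(0,1)$ be a cutoff of the balanced strategy.

\begin{prop}\label{prop:trust}
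Fix $\lambda$, $\Delta$ and $c$, and let $n\to\infty$.
\begin{enumerate}
\item[(a)] If the voter with posterior $p^*$ resists certainty, then every sequence of responsive equilibria has $e_\omega=e^{-nD^*+o(n)}$ in both states.
\item[(b)] Let $c\equiv0$, and suppose that $D(\varphi(\hat x))<2D(\hat x)$ for some $\hat x\in(0,1/2)$. This holds for Gaussian signals with a common variance, and whenever $p$ is bounded away from 1. Then there is a sequence of responsive equilibria in which policy 0 wins in both states with probability tending to one.
\end{enumerate}
\end{prop}

The condition in (a) concerns a single voter. It holds for Bayesian voters. It holds for entropy costs, whose slope is infinite at $0$ and $1$. It also holds for Denter's Gaussian signals with distorted precision: there $p^*=q$, and a neutral signal cannot be rescaled into anything else. In these cases, for all $\lambda$ and $\Delta$, motivated reasoning does not affect the rate of aggregation. For large $n$, any responsive voting equilibrium then leads both candidates to propose $\omega$. With free beliefs, in contrast, expectations of inaction can be self-fulfilling, and this is so for every $\Delta$.

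\subsection{The Role of Rhetoric}

One may fear that describing a threat as catastrophic backfires, because it raises the perceived damage $\Delta$ and with it the motive for denial. In Proposition \ref{prop:main}, $\Delta$ enters only through $\sqrt{1+\Lambda}$. In a large electorate, the effect on the bound of a tenfold increase in $\Delta$ is offset by about $(\ln10)/D^*$ additional voters. For a binary signal that is correct with probability $0.55$, this is about 460 voters. So when denial comes in degrees, alarming rhetoric does not endanger the efficient equilibrium of a mass election. Section \ref{sec:lumpy} shows that it can be decisive when denial is all-or-nothing.

\section{Extensions}\label{sec:ext}

\subsection{Heterogeneous Voters and Supermajorities}

Suppose that policy 1 wins if it receives at least $\alpha n$ votes. Independently of the state and of other voters, each voter belongs to group $\theta$ with probability $w_\theta>0$. There are finitely many groups. Each has its own $b$, $\Delta$, $\lambda$, cost and signal distributions, subject to Assumptions \ref{as:signal} and \ref{as:cost}, and strategies may differ across groups. With the remaining probabilities $w^0,w^1\geq0$, the voter is a partisan who always votes for policy 0 or policy 1.

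\begin{prop}\label{prop:hetero}
Suppose that $w^1<\alpha<1-w^0$ and that $\alpha\neq w^1+\sum_{\theta\in T}w_\theta$ for every set $T$ of groups. Then there are equilibria in which $e_0$ and $e_1$ vanish exponentially in $n$.
\end{prop}

The first condition says that partisans alone do not decide the election. The second excludes finitely many quotas.

\subsection{All-or-Nothing Denial}\label{sec:lumpy}

We now drop Assumption \ref{as:cost} and consider a naive version of the selective recall of B\'enabou and Tirole (2002). The signal is alarming, $H$, or reassuring, $L$, with $\Pr(H\mid\omega)=f_\omega$ and $0<f_0<f_1<1$. A citizen chooses at no cost a recollection $r\in\{L,H\}$, which she then takes to be her signal. Her later behavior may depend on $r$ but not on the true signal, and it must be optimal for the belief that $r$ induces. She chooses $r$ to maximize \eqref{eq:W} with $c=0$.

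We allow any \emph{institution} of the following kind. A mediator makes a private random draw and then approaches citizens one at a time, each at most once. A citizen who is approached observes only her signal and a private message from the mediator. She chooses a recollection and sends a report. Whom the mediator approaches, the messages, the time of stopping and the final policy may depend on the draw and on all earlier reports. Messages and reports come from finite sets, and there are no transfers. Equilibria may be asymmetric and mixed. This class includes all voting rules, committees and randomly drawn assemblies. Since a report can be a complete contingent plan, it also includes finite deliberation protocols, provided that recollections are fixed at first contact.

\begin{prop}\label{prop:lumpy}
Suppose that denial is all-or-nothing.
\begin{enumerate}
\item[(a)] For every $\Delta>0$, no sequence of symmetric equilibria of majority elections has $e_0,e_1\to0$ as $n\to\infty$.
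\item[(b)] If $\Delta<1$, then for every $\varepsilon>0$ and all large $n$, some institution has an equilibrium with $e_0,e_1\leq\varepsilon$.
\item[(c)] If $\Delta>1$, then for every $n$, every equilibrium of every institution satisfies
\[
e_0+e_1\geq\frac{\chi\gamma^2}{1+\chi\gamma^2},\qquad\text{where}\quad \chi=\frac{f_0(1-f_1)}{f_1},\quad\gamma=\frac{\lambda(\Delta-1)}{2\max\{1,b\}}.
\]
\end{enumerate}
\end{prop}

The institution in (b) is a secret jury. Usually the mediator summons a small random jury and follows its verdict. Occasionally she summons everybody, ignores the reports, and draws the policy from a fixed lottery. A summoned citizen does not know which case applies. In a large society she considers the second far more likely, because it involves so many more summonses. Her anticipatory utility is therefore governed by the lottery, which can be chosen to make good and bad news equally pleasant. Her small chance of being a real juror then makes accurate recall optimal.

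If $\Delta>1$, no such lottery exists, because the worst outcome in the mild state is better than the best outcome in the severe state. A citizen then accepts bad news only if she has substantial influence, and an accurate institution cannot give enough citizens that much influence. As $\Delta\to\infty$, the bound in (c) tends to 1, which is the value of $e_0+e_1$ for a rule that ignores all information.

If these citizens could also hold, at no cost, any belief between the posteriors induced by $L$ and $H$, Proposition \ref{prop:main} would apply (see Appendix \ref{app:ex}). Thus giving voters more ways to deceive themselves can turn a society in which no institution works into one in which majority rule works.

\section{Conclusion}\label{sec:concl}

A voter in a large election has almost no reason to hold accurate beliefs. It does not follow that the election is inaccurate. When the cost of distortion is submodular, the price of a useful ballot shrinks together with its benefit, and the jury theorem holds with at least half the Bayesian exponent. When denial is all-or-nothing, elections fail, and for large enough damages so does every other institution without transfers.

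Like other strategic jury theorems, ours relies on voters who understand what a tie would reveal. We have also assumed two states, and that voters distort their beliefs about the state but not about how others vote in each state. The results suggest that an explanation of inaction by motivated reasoning needs a further ingredient, such as a failure of pivotal reasoning, a coordination failure, or denial that does not come in degrees.

\appendix
\section{Mathematical Appendix}

\subsection{Assumption \ref{as:cost} and the Examples}\label{app:ex}

To prove \eqref{eq:graded}, let $\pi<\pi'<p$. Submodularity for the beliefs $\pi<\pi'$ and the posteriors $\pi'<p$ gives $c(\pi,\pi')+c(\pi',p)\leq c(\pi',\pi')+c(\pi,p)=c(\pi,p)$. The case $p<\pi'<\pi$ is symmetric.

In the examples only submodularity needs comment. For Bayesian voters the right side of the inequality is always infinite. Relative entropy has cross derivative $-1/(p(1-p))<0$.

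Next, let $c(\cdot,p)$ be zero on an interval $[\underline\pi(p),\overline\pi(p)]\ni p$ and infinite elsewhere, with both endpoints nondecreasing in $p$. If the right side is finite, then $\underline\pi(p)\leq\underline\pi(p')\leq\pi<\pi'\leq\overline\pi(p)\leq\overline\pi(p')$, so the left side is zero. Free rescaling is of this form, with intervals $[0,q]$, $\{q\}$ and $[q,1]$ for $p<q$, $p=q$ and $p>q$. So is the example at the end of Section \ref{sec:lumpy}, with intervals $[\min\{p,p_L\},\max\{p,p_H\}]$, where $p_L$ and $p_H$ are the two posteriors.

Finally, let $t$ and $\ell$ be the perceived and true log-likelihood ratios of the signal. Denter's cognitive cost is a multiple of $(e^{|y|}-1)^2$, with $y=\ln|t|-\ln|\ell|$, if $t$ and $\ell$ are finite and of the same strict sign. It is zero if $t=\ell=0$, and infinite otherwise. If the right side of the inequality is finite, all four log-likelihood ratios have the same strict sign. The inequality then follows from convexity in $y$.

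\subsection{Proof of Lemma \ref{lem:voter}}

The admissible plans form a compact set, and \eqref{eq:W} is upper semicontinuous. The honest plan, with $\pi=p$ and a best ballot at $p$, has a finite payoff. So an optimal plan exists and has finite cost.

\paragraph{(a)} Suppose that $(\pi,1)$ is optimal at $p$ and $(\pi',0)$ is optimal at $p'>p$. Then $\pi'\leq\tau\leq\pi$. Neither voter gains from the other's plan. Adding these two inequalities cancels the anticipatory terms and gives
\[
(1-\lambda)\big(g(p)-g(p')\big)\geq c(\pi,p)+c(\pi',p')-c(\pi',p)-c(\pi,p')\geq0.
\]
Submodularity gives the last step and shows that all four costs are finite. This contradicts the fact that $g$ is strictly increasing.

\paragraph{(b)} Let $g(p)>\Lambda\tau$, so that $p>\tau$. Replace an admissible plan $(\pi,0)$ of finite cost by $(\tau,1)$. By \eqref{eq:graded} the cost does not rise. Moreover, $A_1(\tau)=A_0(\tau)\geq A_0(\pi)-S\tau$. The payoff therefore rises by at least $(1-\lambda)g(p)-\lambda S\tau>0$. The other case is symmetric.

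\paragraph{(c)} Take a sequence of vote shares converging in $(0,1)^2$ and optimal plans $(\pi_k,a)$. Passing to a subsequence, let $\pi_k\to\pi$. In the limit, $(\pi,a)$ is admissible, and its payoff is at least the upper limit of the optimal payoffs. It remains to show that the payoff of an optimal plan $(\hat\pi,\hat a)$ of the limit problem can be approached along the sequence.

If $\hat\pi\neq\tau$, this plan is admissible for large $k$. If $\hat\pi=\tau=p$, honest plans approach its payoff. If $\hat\pi=\tau\neq p$, both ballots are admissible at $\hat\pi$ and give the same anticipatory utility, so $\hat a$ is the better ballot at $p$. Moving $\hat\pi$ slightly toward $p$ makes the plan admissible for large $k$. By \eqref{eq:graded}, this loses arbitrarily little.

\paragraph{(d)} As just noted, a voter who chooses $\pi=\tau$ votes 1 if $p>\tau$ and votes 0 if $p<\tau$. If some $p>\tau$ chooses $\tau$, comparison with the honest plan gives $A_1(\tau)\geq A_1(p)$. Then $A_1$ is nonincreasing, and $A_0=A_1-g$ is strictly decreasing. Hence every $p'<\tau$ strictly prefers $(p',0)$ to $(\tau,0)$. \qed

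\subsection{Proof of Lemma \ref{lem:square}}

Let $P_1^2>C_\beta P_0$. Then $\beta b^2P_1^2>(b+\Lambda)P_0\geq(bP_1+\Lambda)P_0$. Dividing by $bP_1$, we obtain for $p\geq\beta$
\[
g(p)\geq\beta bP_1-P_0>\frac{\Lambda P_0}{bP_1}\geq\Lambda\tau.
\]
Now let $P_0^2>C_\beta P_1$. Then $\beta P_0^2>b(P_0+\Lambda)P_1$, and for $p\leq1-\beta$
\[
-g(p)\geq\beta P_0-bP_1>\frac{\Lambda bP_1}{P_0}\geq\Lambda(1-\tau).
\]
In both cases Lemma \ref{lem:voter}(b) applies. \qed

\subsection{Proof of Proposition \ref{prop:main}}\label{app:main}

\paragraph{Step 1: Best replies.} For vote shares in $(0,1)^2$, let $Y_a$ be the set of posteriors at which ballot $a$ is optimal. By Lemma \ref{lem:voter}(a), $Y_0$ and $Y_1$ are a lower and an upper interval that cover $(0,1)$ and share at most one point. So best replies are cutoff strategies, and their state-1 shares form the nonempty interval $[1-F_1(Y_0),F_1(Y_1)]$. By Lemma \ref{lem:voter}(c) and the reverse Fatou lemma, $F_1(Y_a)$ is upper semicontinuous in the vote shares. Hence this interval has a closed graph.

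Write $\Gamma(x)$ for the interval at the shares $(\varphi(x),x)$, $x\in(0,1)$. Any $x\in\Gamma(x)$ gives a responsive equilibrium. The sets $\{x:\max\Gamma(x)\geq x\}$ and $\{x:\min\Gamma(x)\leq x\}$ are relatively closed and cover $(0,1)$. By connectedness, any compact subinterval of $(0,1)$ that meets both sets contains a point of both, and so contains an equilibrium.

\paragraph{Step 2: The square condition.} Let $\bar x\in(x^*,1)$ solve $\varphi(\bar x)=1/2$. Fix $\beta\in(0,1/2)$ with $F_0(p\geq\beta)>1/2$ and $F_1(p\leq1-\beta)>1/2$. By Lemma \ref{lem:square},
\begin{equation}\label{eq:push}
P_1^2>C_\beta P_0\ \Rightarrow\ \Gamma(x)\subset(\bar x,1],\qquad
P_0^2>C_\beta P_1\ \Rightarrow\ \Gamma(x)\subset[0,\tfrac12).
\end{equation}
Let $h_\omega=(4x_\omega(1-x_\omega))^m$ and $h^*=e^{-(n-1)D^*}$. Then $P_\omega=\nu h_\omega$, where $\nu=\binom{2m}{m}4^{-m}\geq1/(2\sqrt n)$. Put $R=2\sqrt n\,C_\beta\geq1$. The first premise in \eqref{eq:push} holds if $h_1^2>Rh_0$, and the second holds if $h_0^2>Rh_1$. Define $K>0$ by
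\[
K^2=2e^{D^*}\max\{b,(1+b)/b^2\}/\beta,
\]
so that $Rh^*=\varepsilon_n^2<1$. Since $\varphi$ is increasing and $\varphi(x^*)=1-x^*$,
\begin{equation}\label{eq:one}
h_0\leq h^*\ \text{ for }x\leq x^*,\qquad h_1\leq h^*\ \text{ for }x\geq x^*.
\end{equation}

\paragraph{Step 3: Existence.} At $x=1/2$ we have $h_1^2=1>Rh^*\geq Rh_0$, so $\Gamma(1/2)\subset(\bar x,1]$. At $x=\bar x$ we have $h_0^2=1>Rh_1$, so $\Gamma(\bar x)\subset[0,1/2)$. By Step 1 there is an equilibrium $x\in[1/2,\bar x]$.

\paragraph{Step 4: Errors.} At this equilibrium both premises in \eqref{eq:push} fail. Hence $h_1^2\leq Rh_0$ and $h_0^2\leq Rh_1$. By \eqref{eq:one}, one of $h_0,h_1$ is at most $h^*\leq\varepsilon_n$. The other is then at most $\sqrt{Rh^*}=\varepsilon_n$. Since $x_0\leq1/2\leq x_1$, the Chernoff bound gives $e_\omega\leq(4x_\omega(1-x_\omega))^{n/2}\leq h_\omega\leq\varepsilon_n$. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}

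The function $D(\varphi(x))-2D(x)$ is continuous and strictly decreasing on $[1/2,\bar x]$. It is positive at $1/2$ and negative at $x^*$. So $x^\circ$ is well defined.

We first record a consequence of $c\equiv0$. Suppose that $A_0$ and $A_1$ have slopes at most $-\Delta/2$. Then only $(0,0)$ and $(\tau,1)$ can be optimal plans. If the second is optimal for some $p$, then
\[
\lambda\Delta\tau/2\leq\lambda\big(A_0(0)-A_0(\tau)\big)\leq(1-\lambda)g(p)\leq bP_1.
\]
Now $P_1\leq\nu\to0$ and $P_0=bP_1\tau/(1-\tau)$. So for large $n$, and a constant $C$ independent of $n$,
\begin{equation}\label{eq:price}
\tau\leq CP_1\quad\text{and}\quad P_0\leq CP_1^2.
\end{equation}

Take equilibria with $e_0,e_1\to0$. For large $n$ they have $x_0<1/2<x_1$, so they are responsive, with $x\in(1/2,\bar x)$. Since $e_\omega\to0$ and $P_\omega\to0$, we have $\kappa_\omega(a)\to\omega$, and both slopes tend to $-\Delta$. Thus \eqref{eq:price} holds. By \eqref{eq:push}, also $P_1^2\leq C_\beta P_0$. Because $\ln P_\omega=-nD(x_\omega)+O(\ln n)$, it follows that $D(\varphi(x))-2D(x)\to0$, that is, $x\to x^\circ$. This gives the error rates. All beliefs are at most $\tau\leq CP_1=e^{-nD^\circ+o(n)}$.

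Finally, $2D^\circ=D(\varphi(x^\circ))>D(\varphi(x^*))=D^*$. For a binary signal that is correct with probability $f>1/2$ in each state, $x^*=f$ and $\varphi(1/2)=(1-f)/(2f)$. Hence
\[
\frac{2D^\circ}{D^*}\leq\frac{D\big((1-f)/(2f)\big)}{D(1-f)}\to1\quad\text{as }f\to1.
\]
So the infimum of $D^\circ/D^*$ is $1/2$. \qed

\subsection{Denter's Baseline with Strategic Voters}\label{app:baseline}

Let $\lambda=1$, let signals be Gaussian with freely distorted precision, and let $q<1/(1+b)$, as Denter assumes. Put $f=F_1(p>q)=F_0(p<q)>1/2$. Suppose that voters with $p<q$ choose $\pi=0$ and vote 0, while voters with $p>q$ choose $\pi=q$ and vote 1 with probability $t$. Then
\[
\frac{P_1}{P_0}=\left(\frac{f(1-tf)}{(1-f)(1-t(1-f))}\right)^m.
\]
In the bracket, the numerator exceeds the denominator by $(2f-1)(1-t)$. So the ratio equals 1 at $t=1$ and tends to infinity for each $t\in(0,1)$. Hence there are $t_n\to1$ at which it equals $(1-q)/(bq)>1$, which means that $\tau=q$. The ballots are then optimal at the chosen beliefs, and $e_0,e_1\to0$. The slopes of $A_0$ and $A_1$ tend to $-\Delta$. So for large $n$ it is optimal to choose the lowest available belief, as prescribed. \qed

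\subsection{Proof of Proposition \ref{prop:trust}}

\paragraph{(a)} By lower semicontinuity there is $\zeta\in(0,\pi')$ such that $c(\pi,p^*)>c(\pi',p^*)+\lambda S\pi'$ for all $\pi\leq\zeta$. Suppose that $\tau\leq\zeta$. Then voter $p^*$ strictly prefers $(\pi',1)$ to each admissible plan $(\pi,0)$, because $A_1(\pi')\geq A_0(\pi')\geq A_0(\pi)-S\pi'$ and $g(p^*)>0$. By Lemma \ref{lem:voter}(a), all $p\geq p^*$ vote 1. So an equilibrium with $\tau\leq\zeta$ has $x\geq x^*$. Symmetrically, one with $\tau$ close enough to 1 has $x\leq x^*$. These bounds on $\tau$ do not depend on $n$.

Suppose that $0<x\leq x^*-\delta$ along a subsequence, for some $\delta>0$. By convexity, $x/\varphi(x)$ is nonincreasing. Therefore
\[
\frac{x_1(1-x_1)}{x_0(1-x_0)}-1=\frac{(x_1-x_0)(1-x_0-x_1)}{x_0(1-x_0)}\geq\left(\frac{x^*}{1-x^*}-1\right)\delta>0.
\]
Then $P_1/P_0\to\infty$ and $\tau\to0$, a contradiction. If $x^*+\delta\leq x<1$, we use that $(1-\varphi(x))/(1-x)$ is nondecreasing. This gives the same lower bound for $\frac{x_0(1-x_0)}{x_1(1-x_1)}-1$. Then $\tau\to1$, again a contradiction. Thus $x\to x^*$, which gives the stated rates.

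\paragraph{(b)} At $\hat x$, policy 0 wins in both states with probability tending to one, so both slopes tend to $-\Delta-b$. By hypothesis $P_0/P_1^2\to\infty$, so \eqref{eq:price} fails for large $n$. Thus no voter finds ballot 1 optimal, and $\Gamma(\hat x)=\{0\}$. Choose $x'\in(\hat x,1/2)$ so close to $1/2$ that $D(\varphi(x'))>2D(x')$. By \eqref{eq:push}, $\Gamma(x')\subset(\bar x,1]$ for large $n$. Step 1 of Appendix \ref{app:main} gives an equilibrium in $[\hat x,x']$. In it, $x_0<x_1\leq x'<1/2$, which proves the claim.

The hypothesis holds whenever $\ln\varphi(x)/\ln x\to1$ as $x\to0$. For Gaussian signals this follows from the normal tail estimate. If $p$ is bounded away from 1, it follows because $\varphi(x)/x$ is bounded away from 0. \qed

\subsection{Proof of Proposition \ref{prop:hetero}}

Now $\ln P_\omega=-nD_\alpha(x_\omega)+O(\ln n)$, uniformly on compact subsets of $(0,1)$, where
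\[
D_\alpha(x)=\alpha\ln\frac{\alpha}{x}+(1-\alpha)\ln\frac{1-\alpha}{1-x}.
\]
Lemmas \ref{lem:voter} and \ref{lem:square} use the voting rule only through $0<P_\omega\leq1$ and the continuity of $\kappa_\omega(a)$. So they apply to each group. Cutoff strategies generate the compact set of aggregate shares
\[
X=\Big\{\Big(w^1+\sum_\theta w_\theta\varphi_\theta(t_\theta),\ w^1+\sum_\theta w_\theta t_\theta\Big):t_\theta\in[0,1]\text{ for all }\theta\Big\}.
\]
On $X$ we have $x_0\leq x_1$, with equality only if every $t_\theta$ is 0 or 1. Hence $(\alpha,\alpha)\notin X$. Also, $x_0=0$ forces $x_1=0$, and $x_1=1$ forces $x_0=1$. We can therefore choose positive constants, in this order, as follows.
\begin{itemize}
\item Choose $\eta$ so that $X$ misses $[\alpha-\eta,\alpha+\eta]^2$, $w^1<\alpha-\eta$, and $\alpha+\eta<1-w^0$.
\item Choose $\zeta<\min\{\alpha-\eta,1-\alpha-\eta\}$ so that all points of $X$ with $x_0\leq\alpha\leq x_1$ lie in $[\zeta,1-\zeta]^2$.
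\item Choose $\delta<\eta$ so that $2D_\alpha(\alpha+\delta)<D_\alpha(\alpha-\eta)$ and $2D_\alpha(\alpha-\delta)<D_\alpha(\alpha+\eta)$.
\item Choose $\beta<1/2$ so that $x_1>\alpha+\delta$ if all nonpartisans with $p\geq\beta$ vote 1, and $x_0<\alpha-\delta$ if all those with $p\leq1-\beta$ vote 0.
\end{itemize}
Let $Q=[\zeta,\alpha-\delta]\times[\alpha+\delta,1-\zeta]$. For $x\in Q$, let $\mathcal B(x)\subset X$ be the set of shares generated by best replies. It is nonempty and convex, since best replies form a convex set. It has a closed graph by Step 1 of Appendix \ref{app:main} and the continuity of each $\varphi_\theta$. Apply Kakutani's theorem to $(x,x')\mapsto\{\mathrm{proj}_Q(x')\}\times\mathcal B(x)$ on $Q\times[0,1]^2$. We obtain $x'\in\mathcal B(x)$ with $x=\mathrm{proj}_Q(x')$.

Suppose that $x_1'<\alpha+\delta$. Since $x_0'\leq x_1'$ and $X$ misses the square, $x_0'<\alpha-\eta$. So $x_1=\alpha+\delta$ and $x_0\leq\alpha-\eta$. For large $n$, uniformly over such $x$, the choice of $\delta$ gives $P_1^2>C_\beta P_0$ for every group. Lemma \ref{lem:square} then gives $x_1'>\alpha+\delta$, a contradiction. Thus $x_1'\geq\alpha+\delta$, and symmetrically $x_0'\leq\alpha-\delta$. By the choice of $\zeta$, $x'\in Q$, so $x'=x$ is an equilibrium. Hoeffding's inequality gives $e_0,e_1\leq e^{-2\delta^2n}$. \qed

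\subsection{Proof of Proposition \ref{prop:lumpy}}

Let $p_r$ be the citizen's belief after recollection $r$. Let $A^r(\pi)$ be her expected utility at belief $\pi$ from the possibly mixed report that she sends after $r$. With true signal $s$, recalling $r$ yields $\lambda A^r(p_r)+(1-\lambda)A^r(p_s)$.

\paragraph{(a)} Suppose that $e_0,e_1\to0$. Pivot probabilities are at most $\nu\to0$, so $A^r(\pi)\to-\Delta\pi$ for both $r$. For either signal, the advantage of recalling $L$ tends to $\lambda\Delta(p_H-p_L)>0$. So for large $n$ everyone recalls $L$. The outcome is then independent of the state and $e_0+e_1=1$, a contradiction.

\paragraph{(b)} Let $\varepsilon<1$. Choose $k$ so large that the decision rule that maximizes expected utility given $k$ signals errs with probability at most $\varepsilon/2$ in each state. With probability $1-\varepsilon/2$, the mediator summons $k$ random citizens and applies this rule to their reported signals. Otherwise she summons all $n$ citizens and chooses policy 1 with probability $\kappa$, whatever they report. Every summons carries the same message. A summons is uninformative about $\omega$, and its recipient assigns to the first case the probability
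\[
\rho=\frac{(1-\varepsilon/2)k/n}{(1-\varepsilon/2)k/n+\varepsilon/2}\to0.
\]
Suppose that all others recall and report truthfully. Because the rule is optimal at every signal profile, reporting $r$ is optimal at belief $p_r$. Let $J^r$ be the counterpart of $A^r$ conditional on the first case. It does not depend on $n$ or $\kappa$. Then
\[
A^H(p_H)-A^L(p_L)=\rho\big(J^H(p_H)-J^L(p_L)\big)+(1-\rho)(p_H-p_L)\big(\kappa(1+b)-\Delta-b\big).
\]
The last factor is negative at $\kappa=0$ and equals $1-\Delta>0$ at $\kappa=1$. So for large $n$ some $\kappa\in(0,1)$ makes the whole expression zero. Both recollections then give the same anticipatory utility, and $r=s$ maximizes $A^r(p_s)$. Truthful behavior is therefore an equilibrium, with $e_0,e_1\leq\varepsilon$.

\paragraph{(c)} Fix an institution and an equilibrium. A \emph{situation} $z$ consists of a citizen and a message that she receives with positive probability. Since signals have full support, each situation occurs with positive probability in both states. The beliefs $p_L<p_H$ and the functions $A^L,A^H$ now depend on $z$. Let $I_\omega(z)$ be the increase in the probability of policy 1, given $\omega$ and $z$, when the citizen recalls $H$ instead of $L$. Put
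\[
G(\pi)=A^H(\pi)-A^L(\pi)=\pi bI_1(z)-(1-\pi)I_0(z).
\]
Optimal reporting after $L$ implies $G(p_L)\leq0$. Utility is at least $-1$ in the mild state and at most $-\Delta$ in the severe state. So $A^L$ and $A^H$ have slopes at most $1-\Delta<0$.

\emph{Step 1: Accepting bad news requires influence.} Since $A^L(p_L)\geq A^H(p_L)>A^H(p_H)$, a citizen with signal $L$ always recalls $L$. Let $t_z$ be the probability that a citizen with signal $H$ recalls $H$. If $t_z>0$, then
\[
G(p_H)\geq\lambda\big(A^L(p_L)-A^L(p_H)\big)\geq\lambda(\Delta-1)(p_H-p_L).
\]
So the affine function $G$ has slope at least $\lambda(\Delta-1)$. Extrapolating from $p_L$ to 0 and from $p_H$ to 1 gives
\[
I_0(z)\geq\lambda(\Delta-1)p_L,\qquad bI_1(z)\geq\lambda(\Delta-1)(1-p_L).
\]
Partition the situations with $t_z>0$ into $Z_0$, where $p_L\geq1/2$, and $Z_1$, where $p_L<1/2$. Then $I_\omega(z)\geq\gamma$ on $Z_\omega$.

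\emph{Step 2: Accuracy limits influence.} Let $z_j$ be the $j$th situation that occurs, and let $U_j$ indicate that its citizen recalls $H$. In state $\omega$, given $z_j$ and everything before it, $U_j$ is a Bernoulli variable with mean $t_{z_j}f_\omega$. Hence
\[
M_\omega=\sum_{j:\,z_j\in Z_\omega}(U_j-t_{z_j}f_\omega)
\]
is a sum of martingale differences in state $\omega$. It has mean zero and variance
\[
N_\omega=\sum_{z\in Z_\omega}{\Pr}_\omega(z)\,t_zf_\omega(1-t_zf_\omega).
\]
Given $\omega$ and $z$, the citizen's recollection is independent of the earlier history and of all other signals. So for the final policy $d\in\{0,1\}$,
\[
\mathrm{Cov}_\omega(d,M_\omega)=\sum_{z\in Z_\omega}{\Pr}_\omega(z)\,t_zf_\omega(1-t_zf_\omega)\,I_\omega(z)\geq\gamma N_\omega.
\]
Since $\mathrm{Var}_\omega(d)\leq e_\omega$, the Cauchy--Schwarz inequality gives $\gamma N_\omega\leq\sqrt{e_\omega N_\omega}$. Thus $N_\omega\leq e_\omega/\gamma^2$.

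\emph{Step 3: Accuracy requires that someone accept bad news.} Let $E$ be the event that some approached citizen recalls $H$. Fix the mediator's draw and the random numbers that citizens use to mix over reports. These are independent of the state and the signals. They determine the situations $\hat z_1,\hat z_2,\dots$ and the policy that result if everyone recalls $L$. Given these draws, in state $\omega$ the first $j-1$ recollections are all $L$ with probability
\[
\Pi_\omega(j)=\prod_{i<j}(1-t_{\hat z_i}f_\omega),
\]
and $\Pi_0(j)\geq\Pi_1(j)$. In $N_\omega$, count only the situations reached before anyone has recalled $H$. Taking expectations over the draws,
\[
N_0+N_1\geq f_0(1-f_1)\,\mathbb E\sum_j\Pi_1(j)\,t_{\hat z_j}=\chi\,{\Pr}_1(E).
\]
Since $\Pi_0\geq\Pi_1$, we also have ${\Pr}_1(E^c,d=1)\leq{\Pr}_0(E^c,d=1)\leq e_0$. Together with Step 2, this gives
\[
1-e_1={\Pr}_1(d=1)\leq{\Pr}_1(E)+e_0\leq\frac{e_0+e_1}{\chi\gamma^2}+e_0.
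\]
Rearranging yields the bound. \qed

\end{document}
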